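\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A Short Proof of the Logarithmic Bound for Small Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
Let $c(t)$ be the least average degree which forces a $K_t$-minor. Confirming a conjecture of Fiorini, Joret, Theis and Wood, Montgomery showed that every $n$-vertex graph with average degree at least $c(t)+\e$ has a $K_t$-minor on at most $C(\e,t)\log n$ vertices. We give a short, self-contained proof of this theorem. The minor is found in one step, by sampling from a maximal collection of short paths in which no vertex is used too often.
\end{abstract}

\section{Introduction}
A graph has a \emph{$K_t$-minor} if it has $t$ disjoint connected subgraphs, every two of which are joined by an edge. The minor is \emph{on $r$ vertices} if these subgraphs have $r$ vertices between them. Mader~\cite{Mad67} showed that, for each $t\geq 3$, there is a least number $c(t)$ such that all graphs with average degree at least $c(t)$ have a $K_t$-minor. By work of Kostochka~\cite{Kos84} and Thomason~\cite{Tho84} we know that $c(t)=\Theta(t\sqrt{\log t})$, and Thomason~\cite{Tho01} went on to determine $c(t)$ asymptotically.

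Fiorini, Joret, Theis and Wood~\cite{FJTW12} conjectured that slightly more edges force a minor on very few vertices, namely that average degree $c(t)+\e$ in an $n$-vertex graph gives a $K_t$-minor on $O_{\e,t}(\log n)$ vertices. No smaller order is possible, as there are graphs with any constant average degree and logarithmic girth. They proved the statement with $2^{t-1}$ in place of $c(t)$. Shapira and Sudakov~\cite{SS15} reached the conjectured average degree with a minor on $O_{\e,t}(\log n\log\log n)$ vertices, and Montgomery~\cite{Mon15} then settled the conjecture. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[Montgomery~\cite{Mon15}]\label{logbound}
For every integer $t\geq 3$ and every $\e>0$ there is a constant $C(\e,t)$ such that each $n$-vertex graph $G$ with average degree at least $c(t)+\e$ has a $K_t$-minor on at most $C(\e,t)\log n$ vertices.
\end{theorem}

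The cases $t\leq 2$ are omitted only because a single edge then contains the minor.

The proofs in~\cite{Mon15,SS15} use sublinear expansion, a method surveyed in~\cite{Let24,Mon26}. In~\cite{Mon15}, an expander is extracted by an iterative process, with the rate of expansion tuned so that the losses in density at the different scales have a small sum. Many disjoint sets of small radius are then found in the expander. Finally, the minor is built in $t-1$ rounds, each of which expands the surviving sets, links many of them to a new centre, and discards most of them to remove unwanted intersections.

We replace this construction by one greedy choice and one random choice. We join as many pairs of vertices as we can by short paths, subject to a limit on the number of paths through each vertex. Few vertices reach the limit, and in any ball of the graph left by deleting them \emph{all} pairs have been joined. If such a ball is large, then the paths between $t^2$ random vertices of it contain a small $K_t$-minor. If all such balls are small, then a count of edges leads to a small subgraph of almost the same average degree, to which the definition of $c(t)$ applies. The proof needs no expansion function and no summation over scales, and it uses no earlier result beyond the existence of $c(t)$.

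Several of the ingredients are borrowed. Sampling paths of low congestion to form a twice-subdivided graph, in which only non-incident edges need have disjoint paths, is a device of Korhonen and Lokshtanov~\cite{KL24}, who used it to find separators (see also~\cite{KSJ26}). Routing short paths greedily until vertices become saturated is a standard idea in the study of flows. We pass to a subgraph maximising $e(H)/|H|^{1+\alpha}$, as did Tomon~\cite{Tom24}, following Koml\'os and Szemer\'edi~\cite{KS96}. In the proof of Lemma~\ref{dense}, the choice of the set $S$ adapts the way balls are grown in~\cite{Mon15}, and the final splitting of the edges is the one used in~\cite{Mon15,SS15}. Our contribution is the short route to Theorem~\ref{logbound} which these ideas give when combined through Lemma~\ref{balls}.

Section~\ref{paths} contains our notation and the construction of the minor, and Section~\ref{main} completes the proof of Theorem~\ref{logbound}. Section~\ref{remarks} compares what this proof gives with the results of~\cite{Mon15}.

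\section{Short Paths and Notation}\label{paths}

\subsection{Basic Notation}
A graph $G$ has $|G|$ vertices, $e(G)$ edges and average degree $d(G)=2e(G)/|G|$. Given $S\subseteq V(G)$, we write $G[S]$ for the subgraph induced by $S$, and $G-S$ for the graph obtained by deleting $S$. The ball $B^r_G(S)$ is the set of vertices at distance at most $r$ from $S$ in $G$, and we put $B_G(S)=B^1_G(S)$ and $B^r_G(v)=B^r_G(\{v\})$. A single vertex counts as a path, and disjoint always means vertex-disjoint. Logarithms are natural, and $[t]=\{1,\ldots,t\}$.

\subsection{Minors from Short Paths}
The following lemma says that, in a graph with no small $K_t$-minor, deleting a few vertices makes all balls of a given radius small. For fixed radius, statements of this kind are familiar from the theory of nowhere dense classes (see~\cite[Section~4]{Sie19}). What matters here is that the bounds are polynomial in the radius.

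\begin{lemma}\label{balls}
Let $t\geq 3$ and $k,L\geq 1$ be integers, and let $H$ be an $m$-vertex graph with no $K_t$-minor on at most $10kt^2$ vertices. Then there is a set $W\subseteq V(H)$ with $|W|\leq 5km^2/L$ such that, for every vertex $v$ of $H-W$,
\[
|B^{2k}_{H-W}(v)|<t^4\sqrt{5kL}.
\]
\end{lemma}

\begin{proof}
For as many ordered pairs $(x,y)\in V(H)^2$ as possible, choose a path $P(x,y)$ from $x$ to $y$ with at most $5k$ vertices, subject to each vertex lying on $P(x,y)$ for at most $L$ pairs $(x,y)$. Let $W$ be the set of vertices for which there are exactly $L$ such pairs. Counting incidences between vertices and paths gives $L|W|\leq 5km^2$.

Let $X=B^{2k}_{H-W}(v)$. Any $x,y\in X$ are joined in $H-W$ by a path with at most $4k+1\leq 5k$ vertices, which we could add to our collection if $(x,y)$ had no path yet. Hence $P(x,y)$ is defined for all $x,y\in X$, although it need not avoid $W$.

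Suppose that $|X|^2\geq 5kLt^8$. Pick vertices $x_a\in X$, $a\in[t]^2$, independently and uniformly at random, and consider four distinct indices $a,b,a',b'\in[t]^2$. Whatever $x_a$ and $x_b$ are, the path $P(x_a,x_b)$ meets $P(x,y)$ for at most $5kL$ pairs $(x,y)$. It therefore meets $P(x_{a'},x_{b'})$ with probability at most $5kL/|X|^2\leq t^{-8}$. As there are fewer than $t^8$ choices for the four indices, we can fix the vertices $x_a$ so that
\begin{equation}\label{disjoint}
P(x_a,x_b)\cap P(x_{a'},x_{b'})=\emptyset\quad\text{whenever $a,b,a',b'$ are distinct.}
\end{equation}

Write $x_{ij}$ for $x_{(i,j)}$, and let
\[
T_i=\bigcup_{j\neq i}P(x_{ii},x_{ij})\quad(i\in[t]),\qquad
Q_{ij}=P(x_{ij},x_{ji})\quad(1\leq i<j\leq t).
\]
Each $T_i$ is connected, as its paths all contain $x_{ii}$. By (\ref{disjoint}), the subgraphs $T_i$ are pairwise disjoint, the paths $Q_{ij}$ are pairwise disjoint, and $Q_{ij}$ is disjoint from $T_h$ when $h\notin\{i,j\}$. Since $Q_{ij}$ starts in $T_i$ and ends in $T_j$, it has a subpath from $T_i$ to $T_j$ with no interior vertex in $T_i\cup T_j$. Extending $T_i$ along the interior of this subpath, for all $i<j$, gives a $K_t$-minor. This minor lies in the union of $3\binom t2\leq 2t^2$ paths, so it has at most $10kt^2$ vertices, a contradiction.
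\end{proof}

\section{Proof of Theorem \ref{logbound}}\label{main}
We now show that a graph with no small $K_t$-minor has a small subgraph of almost the same average degree. We take a densest subgraph $H$, with density measured so as to favour smaller graphs slightly. If $H$ were large, then Lemma~\ref{balls} would give a small part of $H$ with a small boundary, and either this part or the rest of $H$ would be a better choice.

\begin{lemma}\label{dense}
Let $t\geq 3$ and $k\geq 1$ be integers, and let $G$ be an $n$-vertex graph with $d(G)>0$ and no $K_t$-minor on at most $10kt^2$ vertices. Then $G$ has a subgraph $H$ with
\[
d(H)\geq n^{-13/k}d(G)\quad\text{and}\quad |H|\leq(10k^2t^4)^{12}.
\]
\end{lemma}

\begin{proof}
Let $\alpha=13/k$, take a non-empty subgraph $H$ of $G$ which maximises $e(H)/|H|^{1+\alpha}$, and let $m=|H|$. Then $d(H)\geq d(H)/m^{\alpha}\geq d(G)/n^{\alpha}$, which is the first inequality. Write $m=q^{12}$, and suppose for a contradiction that $q>10k^2t^4$.

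Apply Lemma~\ref{balls} to $H$ with $L=\lceil q^{20}\rceil\leq 2q^{20}$ to get a set $W$, and let $F=H-W$. Then, for every vertex $v$ of $F$,
\[
|W|\leq 5kq^4\leq q^5/k\quad\text{and}\quad
|B_F^{2k}(v)|\leq t^4\sqrt{10k}\,q^{10}\leq q^{11}/2.
\]
There is a set $S\subseteq V(F)$ with
\[
|S|\geq q^5\quad\text{and}\quad |B_F^k(S)|\leq q^{11}/2.
\]
Indeed, if some ball $B_F^k(v)$ has at least $q^5$ vertices, then we may take it as $S$. Otherwise, let $S$ consist of any $\lceil q^5\rceil$ of the at least $q^{12}-q^5$ vertices of $F$, so that $|B_F^k(S)|\leq 2q^{10}\leq q^{11}/2$.

The $k$ ratios $|B_F^{i+1}(S)|/|B_F^i(S)|$, $0\leq i<k$, have product at most $m=q^{12}$. Hence, for some such $i$, the set $A=B_F^i(S)$ satisfies $|B_F(A)|\leq q^{12/k}|A|$. Let $D=B_F(A)\cup W$. As $|W|\leq|S|/k$, we have $|D|\leq(1+1/k)|B_F(A)|$. Using $|B_F(A)|\leq q^{11}/2$ and $(1+1/k)^k<3<q$, we get
\begin{equation}\label{sizes}
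|D|\leq m/q\quad\text{and}\quad |D|<q^{\alpha}|A|.
\end{equation}
Every edge of $H$ with an end in $A$ has both ends in $D$, so $e(H)\leq e(H[D])+e(H-A)$. Dividing by $e(H)/m^{1+\alpha}$, and using the choice of $H$ and then (\ref{sizes}), gives
\[
m^{1+\alpha}\leq|D|^{1+\alpha}+(m-|A|)^{1+\alpha}
<q^{\alpha}|A|\,(m/q)^{\alpha}+(m-|A|)\,m^{\alpha}=m^{1+\alpha},
\]
a contradiction.
\end{proof}

With $k$ of order $\log n$, Lemma~\ref{dense} gives a subgraph of polylogarithmic order. A second application gives a subgraph so small that any $K_t$-minor in it will do.

\begin{proof}[Proof of Theorem \ref{logbound}]
Fix $\delta>0$ so that $\exp(-2\delta)(c(t)+\e)>c(t)$. All implicit constants below depend only on $\e$ and $t$. Let $k=\lceil(13/\delta)\log n\rceil$. As $10kt^2=O(\log n)$, we may assume that $G$ has no $K_t$-minor on at most $10kt^2$ vertices. By Lemma~\ref{dense}, $G$ has a subgraph $H$, with $m$ vertices say, such that
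\[
d(H)\geq\exp(-\delta)d(G)\quad\text{and}\quad m=O(\log^{24}n).
\]
Since $k'=\lceil(13/\delta)\log m\rceil$ satisfies $1\leq k'\leq k$, we can apply Lemma~\ref{dense} to $H$ with $k'$ in place of $k$. This gives a subgraph $H'$ with
\[
d(H')\geq\exp(-2\delta)d(G)>c(t)\quad\text{and}\quad |H'|=O(\log^{24}m).
\]
By the definition of $c(t)$, the graph $H'$ has a $K_t$-minor, and this is on at most $|H'|=O(m^{1/24})=O(\log n)$ vertices.
\end{proof}

\section{Final remarks}\label{remarks}
When $\e\leq c(t)$ we may take $\delta=\e/(3c(t))$. Since $|H'|=O((\log\log n)^{24})$, the proof then gives a $K_t$-minor on at most $(400t^2c(t)/\e)\log n$ vertices, once $n$ is large in terms of $\e$ and $t$. The corresponding bound in~\cite{Mon15} has order $(t^3c(t)/\e)\log n$.

The argument in~\cite{Mon15} finds either a small $K_t$-minor or a subgraph of \emph{bounded} order with almost the original average degree. This also follows from Lemma~\ref{dense}. After the first application above, keep applying the lemma with $k=\lceil\log^2m\rceil=O(\log n)$, where $m$ is the current number of vertices, for as long as $m$ exceeds a large constant $m_0=m_0(\e,t)$. Unless there is a $K_t$-minor on $O(\log n)$ vertices, each step at least halves $\log m$ and multiplies the average degree by at least $\exp(-13/\log m)$. Together these steps therefore multiply it by at least $\exp(-26/\log m_0)$.

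Montgomery~\cite{Mon15} also proved two results on small $K_t$-subdivisions for large $t$, by a separate and longer argument. We do not reprove these. In Lemma~\ref{balls} the paths leaving $x_{ii}$ may overlap, which is harmless for a minor but not for a subdivision.

\end{document}
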